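\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{The instability intervals of the modes of a nonlinear beam equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, at every energy, the linear stability of the $m$-th nonlinear mode of the Woinowsky-Krieger beam with respect to the $n$-th mode. For $n<m$ there is at most one stability threshold. For $n>m$ we enumerate the instability intervals of positive energy for every compression $P$ outside the window $(n^2,3n^2-2m^2)$. Each resonance contributes at most one interval, and this law fails inside the window when $n/m$ is large. Similar results hold for the oscillations around a buckled state. This settles the four conjectures of Battisti, Berchio, Ferrero and Gazzola: three are true and one is false. We also show that every mode is unstable on an open dense set of energies.
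\end{abstract}

\maketitle

\section{Introduction}

The model of Woinowsky-Krieger \cite{WK} and Burgreen \cite{Bu} describes a hinged beam whose tension grows with its elongation. In normalized form it reads
\begin{equation}\label{beam}
u_{tt}+u_{xxxx}+\Big[P-\tfrac2\pi\|u_x\|_{L^2(0,\pi)}^2\Big]u_{xx}=0,\qquad u=u_{xx}=0\ \text{ at }x=0,\pi,
\end{equation}
where $P\in\R$ is the axial load, positive for compression. It has periodic solutions $\Theta_m(t)\sin(mx)$, the nonlinear modes.

Battisti, Berchio, Ferrero and Gazzola \cite{BBFG} asked at which energies such a solution feeds a small $n$-th Fourier component. With some exceptional cases left out, they answered for small energies and, following Cazenave-Weissler \cite{CW}, for large ones. They also stated four conjectures. For $P=0$, Gasparetto-Gazzola \cite{GG} then proved stability at all energies when $n<m$. For $1<n^2/m^2\le7$ they tabulated the minimum number of resonance lines crossed as the energy grows. Beams with piers are studied in \cite{GaG}, and the resonance tongues at small amplitude in \cite{MP}.

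We determine the whole set of unstable energies for $n<m$, and for $n>m$ in the ranges of Table \ref{tab}. For $n>m$ we show that, outside a thin strip of parameters, these ranges are asymptotically the largest ones in which each resonance is met only once.

The linearized equation is a Lam\'e equation. This link is classical for coupled oscillators, see \cite{PT}. As the energy varies, the parameters of the equation run along a straight line, and the main task is to prove that this line is transversal to all the eigenvalue curves. We do so with virial-type identities and with a moment problem for the Fourier coefficients of the eigenfunctions, which satisfy Ince's recursion (see \cite{V}). Statements of \cite{BBFG} are numbered as in its arXiv version.

\section{Nonlinear modes and the Lam\'e equation}\label{modes}

The coefficient $\Theta_m$ solves $\ddot\Theta_m+m^2\mu\Theta_m+m^4\Theta_m^3=0$, where $\mu=m^2-P$. Its energy is
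$E=\frac12\dot\Theta_m^2+\frac12m^2\mu\Theta_m^2+\frac14m^4\Theta_m^4$.
The nonconstant periodic solutions form the \emph{positive branch} $E>0$ and, if $P>m^2$, the \emph{negative branch} $-\mu^2/4<E<0$. Only these energies are considered.

\begin{definition}[\cite{BBFG}]
Let $n\ne m$. The mode $\Theta_m$ is (linearly) \emph{stable} with respect to the $n$-th mode if all the solutions of
\begin{equation}\label{hill}
\ddot\xi+\big(n^2(n^2-P)+m^2n^2\Theta_m(t)^2\big)\xi=0
\end{equation}
are bounded, and \emph{unstable} otherwise. An \emph{instability interval} is a connected component of the set of unstable energies of a branch.
\end{definition}

We put
\[
d=n^2-m^2,\qquad \gamma=\frac{n^2}{m^2},\qquad N=2\gamma=\nu(\nu+1)\quad(\nu>0).
\]
Elliptic functions have squared modulus $\ka$ and quarter period $K$. Up to a time shift, the positive branch is $m\Theta_m=\sqrt{2\ka}\,\omega\cn(m\omega t)$ with $\omega^4=\mu^2+4E$. The negative branch is $m\Theta_m=\pm\sqrt2\,\omega\dn(m\omega t)$ with $\omega^2=|\mu|/(2-\ka)$. In the time $m\omega t$, equation \eqref{hill} becomes
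\begin{equation}\label{lame}
\ddot\xi+(h-N\ka\sn^2t)\,\xi=0,
\end{equation}
where
\begin{align}
&\ka=\tfrac12(1-\mu z),\quad h=\gamma(1+dz),\quad z=(\mu^2+4E)^{-1/2}&&\text{if }E>0,\label{pos}\\
&E=-\mu^2\frac{1-\ka}{(2-\ka)^2},\quad h=\gamma\ka+\frac{\gamma d}{|\mu|}(2-\ka)&&\text{if }E<0.\label{neg}
\end{align}

Let $a_j$ ($j\ge0$) and $b_j$ ($j\ge1$) be the Lam\'e eigenvalues, recalled in the Appendix. We call them \emph{edges}. The $j$-th \emph{gap} is the closed interval with endpoints $a_j,b_j$. We say that $j\ge1$ is \emph{active} if $\nu\notin\N$ or $j\le\nu$. By Proposition \ref{classical}, instability occurs exactly when $h\le a_0$ or $h$ lies in a gap of active index. On a given branch and for active $j$, we denote by $J_j$ the set of energies at which $h$ lies in the $j$-th gap. The sets $J_j$ are disjoint and relatively closed.

\section{Stability of the nonlinear modes}

\subsection{Perturbation by a lower mode}

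\begin{theorem}\label{lower}
Let $n<m$. If $P\le n^2$, then $\Theta_m$ is stable at all energies. If $P>n^2$, there exists $E_*>(m^2-n^2)(P-n^2)$ such that $\Theta_m$ is unstable for $E\le E_*$ and stable for $E>E_*$.
\end{theorem}

The first assertion is Conjecture 5 of \cite{BBFG}. It was proved there for $n\le\frac{21}{22}m$, and in \cite{GG} for $P=0$. The second assertion shows that the two thresholds of \cite[Theorem 13]{BBFG} coincide, as asked there.

\subsection{Perturbation by a higher mode: positive energies}

For $m<n$ we put
\[
\sigma=\frac nm\sqrt{\frac{n^2-P}{m^2-P}}\quad(P<m^2\text{ or }P\ge n^2),\qquad
c=\frac{n^2-m^2}{P-m^2},\quad L=\sqrt{Nc}\quad(P>m^2).
\]
Thus $c=1$ means $P=n^2$, and $c=\frac13$ means $P=3n^2-2m^2$.

\begin{theorem}\label{positive}
Let $m<n$. In the following two cases, the instability intervals of the positive branch are exactly the listed sets $J_j$, and each of them has nonempty interior.
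\begin{itemize}
\item[(i)] Let $P\le n^2$. Put $j^*=\sigma$ if $P<m^2$, $j^*=\infty$ if $m^2\le P<n^2$, and $j^*=\nu+1$ if $P=n^2$. The list consists of the active $j$ with
\[
\nu/2<j<j^*,
\]
and $J_{j+1}$ lies below $J_j$. Moreover, $J_j$ is unbounded if and only if $j\le(\nu+1)/2$, and $\inf J_j=0$ if and only if $P=n^2$ and $j\ge\nu$.
\item[(ii)] Let $P\ge3n^2-2m^2$. The list consists of the $j$ with
\[
\nu-\sigma<j<(\nu+1)/2,
\]
and $J_{j+1}$ lies above $J_j$. Moreover, $J_j$ is unbounded if and only if $j\ge\nu/2$, and $\inf J_j=0$ if and only if $j$ is the smallest index of the list.
\end{itemize}
\end{theorem}

For instance, if $P<m^2$ and $\nu\notin\N$, there are exactly $\lceil\sigma\rceil-1-\lfloor\nu/2\rfloor$ intervals. For $(m,n,P)=(3,7,0)$ there are four, and at least two were detected numerically in \cite{BBFG}. For squared ratios of integers, the minimum numbers of crossings tabulated in \cite{GG} are the exact ones. The other three conjectures of \cite{BBFG} are settled as follows.

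\begin{corollary}\label{conj}
Let $m<n$ and let $k\ge0$ be an integer.
\begin{itemize}
\item[(i)] Let $P=m^2$. If $\nu\notin\N$, the instability intervals accumulate at $E=0$, so that Conjecture 10 is false. If $\nu\in\N$, all small energies are stable.
\item[(ii)] Let $0\le P<m^2$ and $k(2k+1)<\gamma<(k+1)(2k+1)$. Then small and large energies are stable, and there is an instability interval with nonempty interior. Hence Conjecture 11 is true.
\item[(iii)] Let $P\le n^2$. Large energies are unstable if $\gamma=(k+1)(2k+1)$ and stable if $\gamma=(k+1)(2k+3)$. Hence Conjecture 12 is true. Both conclusions are reversed if $P\ge3n^2-2m^2$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{positive}. In (ii) we have $k\ge1$, $2k<\nu<2k+1$ and $k+1<\gamma\le\sigma$, so $j=k+1$ is in the list. In (iii) we have $\nu=2k+1$ and $\nu=2k+2$, respectively.
\end{proof}

\subsection{Perturbation by a higher mode: negative energies}

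\begin{theorem}\label{negative}
Let $m<n$ and $P>m^2$. In the following two cases, the instability intervals of the negative branch are exactly the listed sets $J_j$, and each of them has nonempty interior.
\begin{itemize}
\item[(i)] Let $c\ge1+1/N$. The list consists of the active $j>L$. These intervals are compact, and $J_{j+1}$ lies above $J_j$.
\item[(ii)] Let $1/3\le c<1-2/N$. The list consists of the $j$ with $\nu-\sigma<j<L$, and $J_{j+1}$ lies below $J_j$. Only the interval of smallest index reaches $E=0$.
\end{itemize}
\end{theorem}

Near the least energy we have a complete answer for every $P>m^2$.

\begin{theorem}\label{bottom}
Let $m<n$, $P>m^2$ and $\gamma_0=\frac3{10}(\sqrt{41}-1)$. All the energies close to $-\mu^2/4$ are unstable if $L=1$, or if $L=2$ and $\gamma\in(\gamma_0,3)\cup(6,\infty)$. In every other case they are all stable.
\end{theorem}

For $L\in\N$, Theorems 14(i) and 16(i) of \cite{BBFG} assert stability provided that a certain polynomial does not vanish. Theorem \ref{bottom} removes this hypothesis for $L\ge3$ and corrects the assertion for $L=1,2$. The triples $(m,n,P)=(1,2,25)$ and $(3,4,\frac{137}9)$ satisfy the hypothesis and are unstable.

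\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Branch & Range & Active $j$ that occur & As $E$ grows, $j$\\
\hline
$E>0$ & $P<m^2$ & $\nu/2<j<\sigma$ & decreases\\
$E>0$ & $m^2\le P<n^2$ & $j>\nu/2$ & decreases\\
$E>0$ & $P=n^2$ & $\nu/2<j<\nu+1$ & decreases\\
$E>0$ & $P\ge3n^2-2m^2$ & $\nu-\sigma<j<(\nu+1)/2$ & increases\\
$E<0$ & $c\ge1+1/N$ & $j>L$ & increases\\
$E<0$ & $1/3\le c<1-2/N$ & $\nu-\sigma<j<L$ & decreases\\
\hline
\end{tabular}
\caption{The instability intervals for $m<n$, one for each index.}\label{tab}
\end{center}
\end{table}

\subsection{The remaining parameters}

One might hope that every $J_j$ is connected for all $P$. This is false, and the thresholds $c=\frac13$ and $c=1$ above are asymptotically optimal.

\begin{theorem}\label{sharp}
Let $m<n$.
\begin{itemize}
\item[(i)] Fix $c\in(\frac13,1)$ and consider the positive branch, or fix $c\in(0,\frac13)$ and consider the negative branch. There exists $\delta>0$ such that, for $n/m$ large, at least $\delta n/m$ of the sets $J_j$ are disconnected.
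\item[(ii)] The number of instability intervals is infinite if and only if $m^2\le P<n^2$ and $\nu\notin\N$. If $P\ge n^2$, each branch contains fewer than $19\,n/m$ of them.
\end{itemize}
\end{theorem}

We do not determine the exact number of intervals in the two ranges of (i), nor on the negative branch in the strip $1-2/N\le c<1+1/N$. We also do not address whether linear stability implies orbital stability. Our last result lets $n$ vary.

\begin{theorem}\label{dense}
For all $m$ and $P$, the energies at which \eqref{hill} has an exponentially growing solution for some $n$ form an open dense subset of each branch.
\end{theorem}

\section{Identities for the edges}

Let $\lambda$ be an edge and let $\xi$ be its eigenfunction, with $\int_0^K\xi^2=1$. We write $\lambda'=\partial_\ka\lambda$, $\langle f\rangle=\int_0^Kf\xi^2\,dt$, and
\[
s=\sn^2t,\quad\Delta=\dn^2t,\quad q=s/\Delta,\quad V=\lambda-N\ka s,\quad\tau=1-2\ka,\quad p=\ka(1-\ka).
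\]
On $[0,K]$ the function $q$ increases from $0$ to $1/(1-\ka)$, and
\begin{equation}\label{q}
\dot q^2=4q-4\tau q^2-4pq^3,\qquad\ddot q=2-4\tau q-6pq^2 .
\end{equation}

\begin{lemma}\label{deriv}
We have
\begin{align}
\lambda'&=(N-\lambda)\langle q\rangle+\tfrac12\int_0^K\dot q\,\xi\dot\xi\label{d1}\\
&=(N-\lambda+\tau)\langle q\rangle+\tfrac32p\langle q^2\rangle-\tfrac12\label{d2}\\
&=N\langle s\rangle-\tfrac12\int_0^Kq\,(\dot\xi^2+V\xi^2).\label{d3}
\end{align}
Moreover, every smooth odd $2K$-periodic function $X$ satisfies
\begin{equation}\label{virial}
\big\langle\tfrac12\dddot X+2V\dot X+\dot VX\big\rangle=0.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\phi\in[0,\frac\pi2]$ defined by $\sin\phi=\sn t$, the equation reads
\begin{equation}\label{ince}
-\xi_{\phi\phi}+\ka\mathcal B\xi=\lambda\xi,\qquad\mathcal B=\sin^2\phi\,\partial_\phi^2+\sin\phi\cos\phi\,\partial_\phi+N\sin^2\phi .
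\end{equation}
The boundary conditions do not depend on $\ka$, and the operator is symmetric for the measure $dt$. Hence $\lambda'=\int_0^K\xi\,\mathcal B\xi\,dt$. Eliminating $\xi_{\phi\phi}$ gives $\mathcal B\xi=(N-\lambda)q\xi+\frac12\dot q\dot\xi$, which proves \eqref{d1}. The two ways of integrating by parts give \eqref{d2} and \eqref{d3}. Finally, $y=\xi^2$ solves $\dddot y+4V\dot y+2\dot Vy=0$. Multiplying by $X$ and integrating over a period gives \eqref{virial}.
\end{proof}

\begin{lemma}\label{position}
For $\ka>0$, the ratio $\lambda/N$ is strictly decreasing in $N$. In particular, $a_0>\gamma\ka$ and $b_1>\gamma$ if $\gamma<1$, and the opposite inequalities hold if $\gamma>1$. At $\ka=\frac12$, the difference $\gamma-a_j$ has the sign of $\nu-2j$, and $\gamma-b_j$ has the sign of $\nu-2j+1$.
\end{lemma}

\begin{proof}
We have $N\partial_N\lambda=\lambda-\int_0^K\dot\xi^2<\lambda$. For $N=2$, the eigenfunctions $\dn$ and $\cn$ give $a_0=\ka$ and $b_1=1$.

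For $\ka=\frac12$ and $h=\gamma$, the variable $y=\cn^4t$ turns \eqref{lame} into the hypergeometric equation
\[
y(1-y)\xi_{yy}+\big(\tfrac34-\tfrac54y\big)\xi_y+\tfrac N{16}\xi=0 .
\]
For $\nu=4i,\ 4i+1,\ 4i+2,\ 4i+3$, it has a solution which is a Jacobi polynomial of degree $i$ in $y$, multiplied by $1$, $\cn$, $\sn\dn$, $\sn\cn\dn$, respectively. The polynomial has $i$ zeros in $(0,1)$. Counting zeros, we find $a_j=\gamma$ for $\nu=2j$ and $b_j=\gamma$ for $\nu=2j-1$. The monotonicity gives the signs for $j\ge1$, and $a_0<N\ka$ gives the sign for $j=0$.
\end{proof}

The last part of this lemma refines the dichotomy of \cite{CW} by identifying the index of the gap.

Theorems \ref{positive} and \ref{negative} are proved by the following scheme. We show that, for each edge $\lambda$ (of index zero or active), $h-\lambda$ has at most one zero on the branch, and that it changes sign there in a direction independent of the edge. Each nonempty $J_j$ is then an interval with nonempty interior, and these intervals are ordered by their index. Moreover, $J_j$ is empty only if $h$ stays above both $a_j$ and $b_j$, or stays below both. It then remains to find the signs of $h-\lambda$ near the two ends of the branch.

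\section{Proof of Theorem \ref{lower}}

Here $\gamma<1$ and $d<0$. If $E<0$, then $h<\gamma\ka<a_0$ and the mode is unstable. If $E>0$, then $h<\gamma<b_1<a_1$, so the mode is stable if and only if $h>a_0$. When $P\le n^2$ we have $h\ge N\ka>a_0$, which proves the first assertion.

Let $P>n^2$, $\lambda=a_0$ and $\Phi(z)=h-\lambda$ along \eqref{pos}. By Lemma \ref{position}, $\Phi(0)>0$. The inequality $E\le(m^2-n^2)(P-n^2)$ is equivalent to $h\le\gamma\ka$, so it implies $\Phi<0$. It therefore suffices to show that
\[
\Phi_z=\gamma d+\tfrac\mu2\lambda'<0\qquad\text{at each zero of }\Phi .
\]
At such a zero, $0<\lambda<\gamma$ and we may take $\xi>0$.

Let $\mu>0$, so that $\ka<\frac12$. Since $V$ decreases on $[0,K]$ and $\int_0^KV\xi=0$, we have $\dot\xi\le0$. By Chebyshev's integral inequality, $\langle q\rangle$ is at most the mean value of $q$. This mean value is at most $1$, because
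\[
q(t)+q(K-t)=q+\frac{1-s}{1-\ka}\le\frac1{1-\ka}\le2 .
\]
Then \eqref{d1} gives $\lambda'<N$, and so $\Phi_z<\gamma(d+\mu)=\gamma(n^2-P)<0$.

Let $\mu\le0$. The functions $\psi=-\dot\xi/\xi$ and $v=\gamma\sn\dn/\cn$ vanish at $t=0$ and satisfy
\[
\dot\psi=V+\psi^2,\qquad\dot v=\gamma(1-2\ka s)+v^2/\gamma\ge V+v^2 .
\]
Hence $\psi\le v$ on $[0,K)$. Since $\frac12\dot qv=\gamma q$, formula \eqref{d1} gives $\lambda'\ge(\gamma-\lambda)\langle q\rangle>0$. Again $\Phi_z<0$.\qed

\section{Proof of Theorem \ref{positive}(i)}

From now on $\gamma>1$ and $d>0$. For an edge $\lambda$, put $\Phi(z)=h-\lambda$ along \eqref{pos}. We include the endpoint $z=0$ and, if $\mu>0$, the endpoint $z=1/\mu$.

\begin{lemma}\label{trans}
If $P\le n^2$, then $\Phi_z=\gamma d+\frac\mu2\lambda'>0$ at each zero of $\Phi$.
\end{lemma}

\begin{proof}
This is clear if $\mu=0$. If $\mu<0$, then $V=\gamma(n^2-P)z+N\ka(1-s)\ge0$. So $\lambda'<N$ by \eqref{d3}, and $\Phi_z>\gamma(n^2-P)\ge0$.

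Let $\mu>0$ and $\beta=\gamma d/\mu$. Then $\tau\in[0,1]$ and $\lambda=\gamma+\beta\tau$, and we must prove that $\lambda'>-2\beta$. If $N-\lambda+\tau\le0$, then \eqref{d2} and $q\le2/(1+\tau)$ give
\[
\lambda'\ge\frac{2(\gamma+\tau-\beta\tau)}{1+\tau}-\frac12>-\beta .
\]
Otherwise \eqref{d2} gives $\lambda'>-\frac12$, which suffices if $\beta\ge\frac14$. We are left with $\beta<\frac14$. In this case $\lambda<N$, and we show that $\lambda'>0$.

Suppose that $\gamma<2$. Since $K<2$ for $\ka\le\frac12$, we have $b_1<\gamma\le\lambda<\frac94<(\pi/K)^2$. By \eqref{bounds}, $\lambda=a_1$. Thus we may take $\xi>0$ on $(0,K]$, with $\dot\xi(K)=0$. As $V\ge0$, the function $\xi$ is concave and therefore increasing. Now \eqref{d1} gives $\lambda'>0$.

Suppose that $\gamma\ge2$, and put $y=\lambda-\tau\in[\gamma-\tau,\gamma-\frac34\tau]$. By \eqref{q}, identity \eqref{virial} with $X=\dot q$ reads
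\[
(8N\ka+8\tau y+36p)\langle q\rangle=4y+12(N-\lambda+5\tau)p\langle q^2\rangle+60p^2\langle q^3\rangle\ge4y .
\]
By \eqref{d2}, it suffices to check that $y(N-\tau-y)>N\ka+\frac92p$. The left side is increasing in $y$ on our range, so it is at least $\gamma(\gamma-\tau)$. The right side is at most $\gamma(1-\tau)+\frac98$. Since $\gamma(\gamma-1)>\frac98$, we are done.
\end{proof}

We now find the signs at the two ends. By Lemmas \ref{position} and \ref{trans}, $h>a_j$ at large energy if and only if $\nu\ge2j$, and $h>b_j$ at large energy if and only if $\nu\ge2j-1$. In these cases the inequality holds on the whole branch. In particular, $h>a_0$ everywhere. At small energy there are three cases.

If $P<m^2$, then at $z=1/\mu$ we have $\ka=0$, $h=\sigma^2$ and $\lambda=j^2$. By Lemma \ref{trans}, $h>\lambda$ at small energy if and only if $j<\sigma$.

If $P=m^2$, then $\ka=\frac12$ and $h\to\infty$ as $E\to0$. If $m^2<P<n^2$, then $\ka\to1$ and $h\to\gamma(1+c)>N$, while $\lim\lambda\le N$ by \eqref{limit}. In both cases every edge is below $h$ at small energy.

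If $P=n^2$, then $h=N\ka$. Put $r=(1-\ka\sin^2\phi)^{1/2}$. The difference $h-\lambda$ has the sign of $N-N_\lambda(\ka)$, where $N_\lambda$ is the min-max value of
\[
\int_0^{\pi/2}r\,\xi_\phi^2\,d\phi\Big/\int_0^{\pi/2}\ka r^{-1}\cos^2\phi\;\xi^2\,d\phi
\]
with the boundary conditions and the number of nodes of $\lambda$. For $\ka=1$ this is the Rayleigh quotient of the Legendre equation. The corresponding value is $i(i+1)$, with $i=j$ for $a_j$ and $i=j-1$ for $b_j$. Since $r\ge\cos\phi$, we have $N_\lambda\ge i(i+1)/\ka$. Since the functions vanishing near $\frac\pi2$ are dense in the form domain of the Legendre operator, $N_\lambda\to i(i+1)$ as $\ka\to1$. Hence $h>\lambda$ at small energy if and only if $\nu>i$.

These signs give the statement.\qed

\section{Proof of Theorem \ref{negative}(i)}

To an edge $\lambda$ we associate the function
\begin{equation}\label{Lambda}
\Lambda=\frac{\lambda-\gamma\ka}{1-\ka/2}.
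\end{equation}
By \eqref{neg}, $h-\lambda$ has the sign of $L^2-\Lambda$ on the negative branch. We claim that $\partial_\ka\Lambda<0$ whenever $\ka>0$ and $D:=\Lambda-N-1\ge0$.

Let $X=\sn\cn/\dn$. Then
\[
\dot X=1-2s+\ka X^2=\frac1\ka\Big(\Delta-\frac{1-\ka}\Delta\Big),\qquad\dddot X=\big(6\ka^2X^2-2(2-\ka)\big)\dot X .
\]
Since $N-\lambda=-(D+1)(1-\ka/2)$, formulas \eqref{d2} and \eqref{virial} become
\begin{gather*}
-\big(1-\tfrac\ka2\big)\partial_\ka\Lambda=\Big\langle\frac{D(2s-1)}{2\Delta}+\frac{3\ka X^2}{2\Delta}\Big\rangle,\\
0=\Big\langle(1-2s)\big((2-\ka)D+2N\Delta\big)+\ka X^2\big((2-\ka)D+3\ka\dot X\big)\Big\rangle .
\end{gather*}
Add to the first identity the second one multiplied by $\theta=D/\big((2-\ka)^2(D+N)\big)$. The resulting integrand is
\[
(2s-1)\Big[\frac D{2\Delta}-\theta\big((2-\ka)D+2N\Delta\big)\Big]+\ka X^2\Big[\frac3{2\Delta}+\theta(2-\ka)D+3\theta\ka\dot X\Big].
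\]
The first bracket is nondecreasing in $s$ and vanishes at $s=\frac12$. The second is positive, because $\theta\ka\dot X\ge-\theta(1-\ka)/\Delta\ge-1/(4\Delta)$. This proves the claim.

Now let $L^2\ge N+1$. We have $\Lambda=j^2$ at $\ka=0$, and $\lim_{\ka\to1}\Lambda\le N$ by \eqref{limit}. By the claim, $\Lambda$ crosses the level $L^2$ exactly once if $j>L$, and stays below it if $j\le L$.\qed

\section{Estimates for the Fourier coefficients}\label{fourier}

Put $\eps=\ka/(2-\ka)$, $e_\ell=e^{i\ell\phi}$ and $Q(\ell)=\ell(\ell+1)-N$. By \eqref{ince}, the function $\Lambda$ in \eqref{Lambda} is an eigenvalue of $A+\frac\eps2B$, where
\begin{equation}\label{AB}
Ae_\ell=\ell^2e_\ell,\qquad Be_\ell=Q(\ell)e_{\ell+2}+Q(\ell-1)e_{\ell-2}.
\end{equation}
The Fourier coefficients $\xi_\ell$ of the eigenfunction decay rapidly and vanish unless $\ell\equiv j\pmod2$. We may take them real. By \eqref{limit},
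\begin{equation}\label{Llimit}
\lim_{\eps\to1}\Lambda=N-2(\nu-i)_+^2,\qquad i=j\text{ for }a_j,\quad i=j-1\text{ for }b_j .
\end{equation}
The operators $A$ and $B$ are symmetric for the form $[f,g]=\sum w_\ell f_\ell\bar g_\ell$ provided that
\[
w_{-\ell}=w_\ell,\qquad w_{\ell+2}Q(\ell)=w_\ell Q(\ell+1).
\]

If $\nu\notin\N$, these relations define nonzero weights of polynomial growth, which we take positive for $|\ell|>\nu$. With $j_0=\lfloor\nu\rfloor$, the weight $w_\ell$ is then negative exactly when $|\ell|\le j_0$ and $\ell\equiv j_0\pmod2$. All the edges are distinct, so $\xi$ is $[\,,]$-orthogonal to the other eigenfunctions. By completeness, $[\xi,\xi]\ne0$. By continuity in $\eps$, $[\xi,\xi]$ has the sign of $w_j$.

If $\nu\in\N$, then $\nu\ge8$, because $\gamma>1$ is the square of a rational number. Since $Q(\nu)=0$, the operator is block triangular on each parity class. The eigenvalues of its truncation to $|\ell|\le\nu$ are therefore edges. By continuity from $\eps=0$, they are the edges with $j\le\nu$, and we only consider these. We let $(\xi_\ell)$ be the eigenvector of the truncation, extended by zero. The weights for $|\ell|\le\nu$ can be taken positive.

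In both cases we put
\[
\rho_\ell=\frac{w_\ell\xi_\ell^2}{[\xi,\xi]},\qquad\M[f(Y)]=\sum_\ell\rho_\ell f(\ell^2).
\]
Then $\M[1]=1$. For $\eps>0$, the recursion shows that $\rho$ charges at least two values of $|\ell|$. Differentiating the eigenvalue equation gives
\begin{equation}\label{HF}
\eps\,\partial_\eps\Lambda=\Lambda-\M[Y].
\end{equation}

\begin{lemma}\label{moments}
We have $\M[G_1]=\M[G_2]=0$, where
\begin{align*}
G_1={}&\eps^2(3Y-N)(Y-N+2)-(Y-\Lambda)(3Y-\Lambda-2),\\
G_2={}&\eps^2\big(5Y^3+(44-8N)Y^2+(3N^2-38N+32)Y+4N^2-8N\big)\\
&-(Y-\Lambda)\big(5Y^2-(3\Lambda+20)Y+2\Lambda+16\big).
\end{align*}
\end{lemma}

\begin{proof}
The eigenvalue equation is
\[
(\Lambda-\ell^2)\xi_\ell=\tfrac\eps2\big(Q(\ell+1)\xi_{\ell+2}+Q(\ell-2)\xi_{\ell-2}\big).
\]
Put $W_{\ell+1}=\frac\eps2w_\ell Q(\ell+1)\xi_\ell\xi_{\ell+2}/[\xi,\xi]$ and $R_\ell=Q(\ell-1)Q(\ell)$. Multiply the equation by $w_\ell\xi_\ell$, and then by $\frac\eps2w_\ell\big(Q(\ell+1)\xi_{\ell+2}-Q(\ell-2)\xi_{\ell-2}\big)$. We obtain
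\begin{gather*}
(\Lambda-\ell^2)\rho_\ell=W_{\ell+1}+W_{\ell-1},\\
(\Lambda-\ell^2)(W_{\ell+1}-W_{\ell-1})=\tfrac{\eps^2}4(R_{\ell+1}\rho_{\ell+2}-R_{\ell-1}\rho_{\ell-2}).
\end{gather*}
If $\nu\in\N$, these relations also hold for $|\ell|>\nu$, because $R_{\pm\nu}=R_{\pm(\nu+1)}=0$.

Let $f,u$ be polynomials such that $u(\ell+1)+u(\ell-1)=F(\ell+1)-F(\ell-1)$, where $F=(\Lambda-\ell^2)f$. Sum the second relation against $f$, sum by parts, and use the first relation. This gives
\[
\sum\rho_\ell(\Lambda-\ell^2)u(\ell)=\tfrac{\eps^2}4\sum\rho_\ell\big(R_{\ell+1}f(\ell+2)-R_{\ell-1}f(\ell-2)\big).
\]
The choice $f=\ell$, $u=\Lambda+2-3\ell^2$ yields $G_1$. The choice $f=\ell^3$, $u=-5\ell^4+(3\Lambda+20)\ell^2-2\Lambda-16$ yields $G_2$.
\end{proof}

\begin{lemma}\label{key}
If $N>3$, $0<\eps<1$ and $0<\Lambda\le N-2$, then $\M[Y]<\max\{\Lambda,N/3\}$.
\end{lemma}

\begin{proof}
Put
\[
y=\max\{\Lambda,N/3\},\quad g=N-y,\quad t=y-\Lambda,\quad\delta=1-\eps^2,\quad M_k=\M[(Y-y)^k].
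\]
Assume for contradiction that $M_1\ge0$. Below, the $G_i$ and their derivatives in $Y$ are evaluated at $y$. We distinguish case (A), where $y=N/3$ and $0\le t<y$, from case (B), where $t=0$ and $2\le g\le2y$.

\emph{Step 1: the second moment.} Lemma \ref{moments} gives $3\delta M_2=G_1+G_1'M_1$, where
\begin{align*}
\text{(A)}\quad&G_1=-t(2y-2+t),&&G_1'=-2(y-1)(1+3\eps^2)-4t,\\
\text{(B)}\quad&G_1=-\eps^2(2y-g)(g-2),&&G_1'=-2\delta(y-1)-4\eps^2(g-2).
\end{align*}
Since $y>1$, we get $M_2\le0$. This is impossible if all $\rho_\ell\ge0$. We may thus assume that $\nu\notin\N$ and $j\equiv j_0\pmod2$.

\emph{Step 2: the case $j\ge j_0$.} If $j>j_0$, then $(\ell^2-N)\rho_\ell\ge0$ for all $\ell$ and all $\eps$. By \eqref{HF}, $\eps\partial_\eps\Lambda<\Lambda-N$. As $\Lambda\to N$ by \eqref{Llimit}, this forces $\Lambda\ge N$, which is excluded.

If $j=j_0$, then $(j_0^2-\ell^2)\rho_\ell\ge0$, so $\M[Y]<j_0^2$ for all $\eps>0$. For $j_0=1$ this gives $\M[Y]<N/3$. For $j_0\ge2$, formula \eqref{HF} shows that $(\Lambda-j_0^2)/\eps$ is increasing. Its limit at $\eps=0$ is zero, so $\M[Y]<j_0^2<\Lambda$. In both cases $M_1<0$.

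\emph{Step 3: the case $j\le j_0-2$ and $\Lambda\le N-8$.} By Lemma \ref{position}, the edge $a_0$ has $\Lambda<0$. Hence $j\ge1$, $N>12$ and $y>4$. Now $(N-\ell^2)\rho_\ell\ge0$ for all $\ell$, so that
\begin{equation}\label{hankel}
gM_2-M_3=\M[(N-Y)(Y-y)^2]>0 .
\end{equation}
Put $C=5\delta g-\frac12G_2''$, and let $k$ satisfy $3\delta k\le C$. Lemma \ref{moments} and $M_2\le0$ give
\[
5\delta(M_3-gM_2)=G_2+G_2'M_1-CM_2\ge(G_2-kG_1)+(G_2'-kG_1')M_1 .
\]
We contradict \eqref{hankel} by choosing $k$ so that both parentheses on the right are nonnegative.

In case (A), $C=\delta(y+44)+16(y-4)+8t\ge12\delta y$. With $k=4y$ we find
\begin{align*}
G_2-kG_1&=2\eps^2y(4y-1)(y-4)+t\big(2(y-1)(3y+8)+t(y+2)\big)\ge0,\\
G_2'-kG_1'&=2(y-1)\big(3y+8+\eps^2(9y-16)\big)+t(6y+22-3t)\ge0 .
\end{align*}

In case (B), $g\ge8$, and we take
\[
3k=C/\delta=7y+5g-20+8(g-8)\eps^2/\delta .
\]
Here
\begin{align*}
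G_2&=\eps^2\big((10-2g)y^2+(3g^2-30g+24)y+4g^2-8g\big),\\
G_2'&=\eps^2\big((68-10g)y+3g^2-38g+16\big)-2\delta(y-1)(y-8).
\end{align*}
Write $y=\frac g2+e$ with $e\ge0$. Dropping nonnegative terms of order $\eps^4/\delta$, we get
\begin{align*}
3(G_2-kG_1)&\ge\eps^2\big(\tfrac32g(2g-1)(g-8)+(20g^2-134g+152)e+(8g+2)e^2\big),\\
3(G_2'-kG_1')&\ge2\delta(y-1)(4y+5g+4)+\eps^2\big((14g+20)y+29g^2-250g+336\big).
\end{align*}
Both right sides are nonnegative for $g\ge8$.

\emph{Step 4: conclusion.} Let $1\le j\le j_0-2$. By Step 3 and \eqref{HF}, $\partial_\eps\Lambda>0$ whenever $\Lambda=N-8$. By \eqref{Llimit}, $\lim_{\eps\to1}\Lambda<N-8$. Hence $\Lambda$ never exceeds $N-8$, and Step 3 covers all the remaining cases.
\end{proof}

\section{Proof of Theorems \ref{positive}(ii), \ref{negative}(ii) and \ref{bottom}}

\emph{Proof of Theorem \ref{positive}(ii).} Here $0<c\le\frac13$ and $h=\gamma\big(1+c(2\ka-1)\big)$ with $\frac12<\ka<1$. In the variables $(\eps,\Lambda)$ this is the segment
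\begin{equation}\label{segment}
\Lambda=h_0-\eps(3h_0-N),\qquad h_0=\gamma(1-c)=\sigma^2,\qquad\tfrac13<\eps<1 .
\end{equation}
Since $h_0\ge N/3$, we have $0<\Lambda\le N/3$ on the segment and at its endpoint $\eps=\frac13$.

If $N<6$, no edge meets the segment. Indeed, $a_1=1+4\ka$ for $N=6$, with eigenfunction $\sn\dn$, and so Lemma \ref{position} gives
\[
b_1<\gamma\le h\le\tfrac N3(1+\ka)\le\tfrac N6(1+4\ka)<a_1 .
\]
If $N>6$, let $\Psi$ be an edge $\Lambda$ minus the right side of \eqref{segment}. At a zero of $\Psi$, formula \eqref{HF} and Lemma \ref{key} give $\eps\partial_\eps\Psi=h_0-\M[Y]>0$. So $h-\lambda$ can only pass from positive to negative as $\ka$ grows.

This also applies at $\ka=\frac12$. Thus $h>a_j$ at large energy if and only if $\nu>2j$, and $h>b_j$ at large energy if and only if $\nu>2j-1$.

As $E\to0$ we have $h-\lambda\to(\nu-i)_+^2-\sigma^2$, with $i$ as in \eqref{Llimit}. This gives the sign at small energy unless $i=\nu-\sigma$. In that case $(2i+1)\sigma=N-i^2-i-\sigma^2$. If $c=\frac13$, the right side is rational while $\sigma=\frac nm\sqrt{2/3}$ is not. Hence $c<\frac13$. By what we have just proved, the function
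\[
c_\lambda(\ka)=\frac{\lambda-\gamma}{\gamma(2\ka-1)}
\]
is strictly increasing while its values lie in $(0,\frac13]$. It tends to $c$ as $\ka\to1$, so it stays below $c$, which means that $h>\lambda$.

In conclusion, $h>\lambda$ at small energy if and only if $i\le\nu-\sigma$. Since $\sigma^2<\gamma<\nu^2$, we have $h>a_0$ throughout. These signs give the statement.\qed

\medskip
\emph{Proof of Theorem \ref{negative}(ii).} We have $N/3\le L^2<N-2$, so $N>3$. By \eqref{HF} and Lemma \ref{key}, each $\Lambda$ is strictly increasing while its values lie in $[N/3,N-2]$. It starts from $j^2$, and $j^2\ne N/3$ because $\frac23\gamma$ is not the square of a rational number. Hence $\Lambda>L^2$ throughout if $j\ge L$.

Let $j<L$, and note that $L^2=N-2\sigma^2$. By \eqref{Llimit}, $\Lambda$ crosses the level $L^2$ exactly once if $i>\nu-\sigma$, and it stays below this level otherwise. The statement follows.\qed

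\medskip
\emph{Proof of Theorem \ref{bottom}.} The least energy corresponds to $\eps=0$, where $\Lambda=j^2$. So nearby energies are stable if $L\notin\N$. For $L\in\N$ we expand the two edges of index $j=L$, applying second order perturbation theory to \eqref{AB} separately on even and odd functions.

For $j=1$ we get $\Lambda=1\pm\frac N2\eps+O(\eps^2)$. Thus $L^2$ lies in the gap.

For $j=2$ the two edges are
\[
4+\tfrac1{48}(5N^2+6N-72)\eps^2+O(\eps^3),\qquad4-\tfrac1{48}(N-6)(N-12)\eps^2+O(\eps^3).
\]
The coefficients of $\eps^2$ vanish only for $\gamma\in\{\gamma_0,3,6\}$, and none of these is the square of a rational number. The two coefficients have opposite signs exactly when $\gamma\in(\gamma_0,3)\cup(6,\infty)$.

For $j\ge3$ both edges have the expansion
\[
j^2+\frac{\eps^2}{16}\Big(\frac{R_{j-1}}{j-1}-\frac{R_{j+1}}{j+1}\Big)+O(\eps^3),
\]
and the coefficient of $\eps^2$ equals
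\[
\frac{(N+j^2-1)^2-(j^2-1)(4j^2-1)}{8(j^2-1)} .
\]
The integer $(j^2-1)(4j^2-1)$ lies strictly between $(2j^2-2)^2$ and $(2j^2-1)^2$, so it is not a square. Since $N$ is rational, the coefficient is nonzero. Both edges therefore lie on the same side of $L^2$, and the mode is stable.\qed

\section{Proof of Theorems \ref{sharp} and \ref{dense}}

\emph{Proof of Theorem \ref{sharp}(i).} The ratio $\eta=h/N$ equals $\frac12+c(\ka-\frac12)$ on the positive branch and $c+\frac{1-c}2\ka$ on the negative one. It does not depend on $m,n$. By Weyl's law, for fixed $\ka$ the number of gaps below $h$ is $\sqrt N\,(I(\ka)+o(1))$ as $N\to\infty$, where
\[
I(\ka)=\frac2\pi\int_0^{\pi/2}\sqrt{\frac{(\eta-\ka\sin^2\phi)_+}{1-\ka\sin^2\phi}}\,d\phi<1 .
\]
When $\eta<\ka$, the substitution $\ka\sin^2\phi=\eta v$ gives
\[
I=\frac\eta\pi\int_0^1\sqrt{\frac{1-v}{v(\ka-\eta v)(1-\eta v)}}\,dv .
\]
Differentiating along the line, we see that $I'(1)$ has the sign of $\eta'-\eta/2$. This equals $(3c-1)/4$ on the positive branch and $(1-3c)/4$ on the negative one. So $I'(1)>0$ in both cases of the statement.

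On the positive branch, $\ka-\eta=(1-c)(\ka-\frac12)$. The same formula and Fatou's lemma give $I'(\ka)\to-\infty$ as $\ka\downarrow\frac12$.

On the negative branch and for small $\ka>0$, $I$ is the mean value of $f(\eps\cos2\phi)$, where $f(y)=\sqrt{(c+y)/(1+y)}$. This function is strictly concave, so $I(\ka)<I(0)$.

In both cases there exist interior points $\ka_1<\ka_2<\ka_3$ with $I(\ka_2)<\min\{I(\ka_1),I(\ka_3)\}$. Let $j/\sqrt N$ range in a compact interval strictly between these two values. For large $N$, the index $j$ is active, and $h$ is above the $j$-th gap at $\ka_1$ and $\ka_3$ and below it at $\ka_2$. Hence $J_j$ is disconnected.\qed

\medskip
\emph{Proof of Theorem \ref{sharp}(ii).} By Theorem \ref{positive}(i), it remains to bound the number of intervals when $P>m^2$ and $\nu\in\N$, and when $P\ge n^2$. Each branch is a segment $\Lambda=h_0+\beta\eps$. If an edge of index zero or active contains the segment, the whole branch is unstable. Otherwise it suffices to bound the number of \emph{crossings}, that is, the points where such an edge meets the segment.

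If $\nu\in\N$, the crossings are zeros of a determinant of degree at most $2\nu+1$ in $\eps$. So there are at most $2\nu+1$ of them.

Let $\nu\notin\N$ and $P\ge n^2$, so that $h\le N$ and $h_0\le N$. We first bound the indices involved, in the manner of Calogero. At a crossing, on an interval $(\phi_1,\phi_2)\subset(0,\frac\pi2)$ between two zeros of $\xi$, we have $\int r\xi_\phi^2\le N\int r\xi^2$, where $r=\dn t$. Since $r$ decreases, it is a positive superposition of indicators of intervals $(\phi_1,\theta)$. The Poincar\'e inequality on these intervals gives $\phi_2-\phi_1\ge\pi/(2\sqrt N)$. Thus $j\le2\sqrt N+2$, and at most $4\sqrt N+5$ edges meet the segment.

Next we use Pontryagin's argument for indefinite forms. Put $A_0=A-h_0$ and $A_1=\frac12B-\beta$. A crossing is an eigenvalue $\eps$ of the pencil $A_0+\eps A_1$, which is injective for some $\eps$. Eigenvectors of distinct crossings are therefore linearly independent, and they are orthogonal for $[A_0\,\cdot,\cdot]$. This form is positive definite on the functions whose coefficients vanish for $|\ell|\le\sqrt N$. Hence at most $2\sqrt N+1$ crossings satisfy $[A_0\xi,\xi]\le0$.

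By \eqref{HF},
\[
[A_0\xi,\xi]=-\eps\,(\partial_\eps\Lambda-\beta)\,[\xi,\xi],
\]
and $[\xi,\xi]$ has constant sign along an edge. So between two crossings of one edge with $[A_0\xi,\xi]>0$ there is a crossing with $[A_0\xi,\xi]\le0$. The total number of crossings is therefore at most
\[
(4\sqrt N+5)+2(2\sqrt N+1)<19\,n/m .\qed
\]

\medskip
\emph{Proof of Theorem \ref{dense}.} Exponential growth means that $h<a_0$ or that $h$ is interior to a gap, which is an open condition. The period $T=2K/(m\omega)$ of $\Theta_m^2$ is strictly monotone on each branch \cite[Theorems 1 and 2]{BBFG}. So any interval of energies contains points $E',E''$ with periods $T'>T''$.

At both points, $h=n^4/(m\omega)^2+O(n^2)$ as $n\to\infty$. Take $j=\lfloor n^2(T'+T'')/2\pi\rfloor$. By \eqref{bounds}, for large $n$, $h$ is above the $j$-th gap at $E'$ and below it at $E''$. There are arbitrarily large $n$ with $\nu\notin\N$, for instance those for which $n/m$ is prime. For these $n$ the gap has nonempty interior, and $h$ passes through it between $E'$ and $E''$.\qed

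\section{Appendix: classical facts on the Lam\'e equation}

The edge $a_j$ (resp.\ $b_j$) is the value of $h$ for which \eqref{lame} has a solution that satisfies $\xi(t+2K)=(-1)^j\xi(t)$, has $j$ zeros in $[0,2K)$, and is even (resp.\ odd) about $t=K$. The edges are the eigenvalues of the four problems on $(0,K)$ with a Dirichlet or Neumann condition at each end. They are analytic in $\ka\in[0,1)$, and the min-max principle gives
\begin{equation}\label{bounds}
\Big(\frac{j\pi}{2K}\Big)^2\le a_j,\,b_j\le\Big(\frac{j\pi}{2K}\Big)^2+N\ka .
\end{equation}
The following facts are standard, see \cite{MW} and \cite[\S\S29.3, 29.5]{DLMF}.

\begin{proposition}\label{classical}
Let $\nu>0$ and $0<\ka<1$.
\begin{itemize}
\item[(i)] The gaps are disjoint, lie above $a_0$, and are ordered by their index. Equation \eqref{lame} has an unbounded solution if and only if $h\le a_0$, or $h$ lies in a gap with $a_j\ne b_j$.
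\item[(ii)] We have $a_j=b_j$ if and only if $\nu$ is an integer smaller than $j$. If $j<\nu+1$, then $b_j<a_j$.
\item[(iii)] For all $j\ge0$,
\begin{equation}\label{limit}
\lim_{\ka\to1}a_j=\lim_{\ka\to1}b_{j+1}=N-(\nu-j)_+^2 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{thebibliography}{99}
\bibitem{BBFG} U. Battisti, E. Berchio, A. Ferrero, F. Gazzola, \emph{Energy transfer between modes in a nonlinear beam equation}, J. Math. Pures Appl. 108 (2017), 885--917; arXiv:1703.06502.
\bibitem{Bu} D. Burgreen, \emph{Free vibrations of a pin-ended column with constant distance between pin ends}, J. Appl. Mech. 18 (1951), 135--139.
\bibitem{CW} T. Cazenave, F.B. Weissler, \emph{Unstable simple modes of the nonlinear string}, Quart. Appl. Math. 54 (1996), 287--305.
\bibitem{GaG} M. Garrione, F. Gazzola, \emph{Linear and nonlinear equations for beams and degenerate plates with multiple intermediate piers}, arXiv:1809.03948.
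\bibitem{GG} C. Gasparetto, F. Gazzola, \emph{Resonance tongues for the Hill equation with Duffing coefficients and instabilities in a nonlinear beam equation}, Commun. Contemp. Math. 20 (2018); arXiv:1703.06362.
\bibitem{MW} W. Magnus, S. Winkler, \emph{Hill's equation}, Dover, New York, 1979.
\bibitem{MP} C. Marchionna, S. Panizzi, \emph{On the instability tongues of the Hill equation coupled with a conservative nonlinear oscillator}, arXiv:1905.13632.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 29: Lam\'e functions (by H. Volkmer).
\bibitem{PT} G. Pecelli, E.S. Thomas, \emph{An example of elliptic stability with large parameters: Lam\'e's equation and the Arnold-Moser-R\"ussmann criterion}, Quart. Appl. Math. 36 (1978), 129--140.
\bibitem{V} H. Volkmer, \emph{Eigenvalue problems for Lam\'e's differential equation}, SIGMA 14 (2018), 131.
\bibitem{WK} S. Woinowsky-Krieger, \emph{The effect of an axial force on the vibration of hinged bars}, J. Appl. Mech. 17 (1950), 35--36.
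\end{thebibliography}

\end{document}
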